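\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Linv}{\mathcal{L}_\epsilon^{-1}}
\newcommand{\LSB}{\mathcal{L}_\epsilon^{\rm SB}}
\newcommand{\Ld}{\mathcal{L}_\epsilon^{\delta}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}
\title[Sharp accuracy of slender body theory for the force on a curved fiber]{Sharp accuracy of slender body theory for the force exerted by a curved fiber, and corrections of every order}
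\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the slender body inverse problem, the velocity of a fiber of radius $\eps$ in Stokes flow is prescribed and the force density is sought. For a straight periodic fiber, Mori and Ohm proved that spectrally truncated and $\delta$-regularized slender body theory have error $O(\eps)$ for $H^1$ velocities and $O(\eps^2)$ for $H^2$ velocities. We settle the question for closed curved fibers. The $O(\eps)$ estimate holds for every embedded $C^{1,1}$ centerline, and the $O(\eps^2)$ estimate holds if and only if the centerline belongs to $H^3$. Neither loses a logarithm. We identify the coefficient of $\eps^2$ in the error as an explicit second order differential operator, which is the same for both regularizations. As a result, the rate $\eps^2$ is exact for all velocities outside a space of dimension at most six. Finally, for smooth centerlines we construct corrections, built from integrals along the centerline, whose error is $O(\eps^a)$ for $H^a$ velocities with $a$ arbitrarily large.
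\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A thin fiber in a Stokes fluid is commonly modeled by an integral equation along its centerline. The standard equation, due to Keller and Rubinow \cite{KR} and Johnson \cite{J}, expresses the fiber velocity $u$ in terms of the force per unit length $f$. When $f$ is given, Mori, Ohm, and Spirn \cite{MOS} proved that the resulting velocity is within $C\eps|\log\eps|^{3/2}\norm{f}_{C^1}$ of the solution of a three-dimensional boundary value problem, where $\eps$ is the fiber radius. In the \emph{inverse problem}, $u$ is given and $f$ is unknown. The integral operator must then be regularized, because its symbol changes sign at wavenumbers of order $1/\eps$ \cite{G,SU,TS}.

Mori and Ohm \cite{MO} analyzed two regularizations: spectral truncation, and the $\delta$-regularization of \cite{SU,TS}. For both they obtained a force error of $O(\eps)$ when $u\in H^1$ and $O(\eps^2)$ when $u\in H^2$. Their proof compares explicit eigenvalues and is confined to a straight periodic cylinder. For curved fibers, Ohm \cite{O1,O2} later showed that the exact velocity-to-force map equals the straight one up to a small remainder and a smoothing remainder. This decomposition underlies the evolution problems of \cite{O3,O4}, but the smoothing remainder is not estimated in terms of $\eps$. H\"ofer, Prange, and Sueur \cite{HPS} justified the leading, local term of the force on curved rigid filaments with a logarithmic error, and \cite{MOr} bounds the velocity error for a rigid loop. Asymptotic expansions for the Laplace equation outside a smooth thin tube are developed in \cite{MNP}. We know of no earlier estimate for either regularization on a curved fiber in Stokes flow.

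Here we prove the estimates of \cite{MO} for closed fibers of arbitrary shape, with the same rates and under the weakest possible assumptions on the centerline. We then compute the leading term of the error, which shows that no choice of regularization parameter improves on $\eps^2$. Lastly, we show how to pass this barrier and reach any order. Fibers with free ends are not treated.

\subsection{Slender body theory and slender body PDE for a closed fiber}
Throughout, $X:\T=\R/2\mathbb{Z}\to\R^3$ is an injective arclength parameterization of class $C^{1,1}$. This is the regularity needed for a thin tube about $X$ to have disjoint cross sections. We write
\[ \tau=X',\qquad \kappa=X'',\qquad \Pi=\tau\tau^{\rm T},\qquad L=|\log\eps|. \]
The fiber is $\Sigma_\eps=\{x:{\rm dist}(x,X(\T))<\eps\}$, its surface is $\Gamma_\eps$, and the fluid occupies $\Omega_\eps=\R^3\setminus\overline{\Sigma_\eps}$. Points of $\Gamma_\eps$ have the form $X(s)+\eps e(s,\theta)$, where $e$ is the unit normal to the curve at angle $\theta$. The surface element is $\eps J\,ds\,d\theta$ with $J=1-\eps\kappa\cdot e$. We let $P$ be the average over $\theta$. The inner product and norm of $L^2(ds\,d\theta/2\pi)$ are denoted $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$. On functions of $s$ alone they are those of $L^2(\T)$.

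Given $\phi\in H^1(\Gamma_\eps)$, let $(W,p)$ be the unique solution \cite{Galdi} of
\begin{equation}\label{stokes}
-\Delta W+\nabla p=0,\quad \dive W=0\ \text{ in }\Omega_\eps,\qquad W|_{\Gamma_\eps}=\phi,\qquad W\in L^6,\quad \nabla W,\,p\in L^2 .
\end{equation}
Let $\mc E=\frac12(\nabla W+\nabla W^{\rm T})$ and $\bm\sigma=2\mc E-pI$. The normalized traction $\N\phi$, and the exact force density produced by a fiber velocity $u(s)$, are
\[ \N\phi=-2\pi\eps J\,\bm\sigma e\big|_{\Gamma_\eps},\qquad \Linv u=P\N u . \]
The map $\Linv$ is the inverse of the slender body PDE map of \cite{MOS}. For any finite energy extension $\Psi$ of $\psi$ we have $\ip{\N\phi}{\psi}=\int_{\Omega_\eps}\bm\sigma:\nabla\Psi\,dx$. In particular, $\N$ is symmetric.

Write $\hat z=z/|z|$, let $\mc S(z)=(I+\hat z\hat z^{\rm T})/|z|$ be the Stokeslet, and put $R=X(s)-X(s')$. The slender body operator and its $\delta$-regularization are the symmetric operators
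\begin{align}
8\pi\LSB f&=\Big[I-3\Pi-2\log\frac{\pi\eps}8\,(I+\Pi)\Big]f+\int_\T\Big[\mc S(R)f(s')-\frac\pi2\frac{(I+\Pi(s))f(s)}{|\sin(\pi(s-s')/2)|}\Big]ds',\label{LSB}\\
8\pi\Ld f&=\big[I-3\Pi+2\log\delta\,(I+\Pi)\big]f+\int_\T\frac{I+\hat R\hat R^{\rm T}}{\sqrt{|R|^2+\delta^2\eps^2}}f(s')\,ds'.\label{Ld}
\end{align}
Let $S_N$ be the projection onto the Fourier modes ${\rm e}^{i\pi ks}$ with $|k|\le N$. The \emph{$\delta$-regularized} and \emph{truncated} approximations of $\Linv u$ are the solutions $f^\delta$ and $f^N$ of
\begin{equation}\label{approx}
\Ld f^\delta=u;\qquad\qquad S_N\LSB f^N=S_Nu,\quad f^N=S_Nf^N .
\end{equation}
On a straight fiber, the tangential symbol of $\LSB$ vanishes at $|k|\approx c_*/\eps$, where
\[ c_*=\tfrac2\pi{\rm e}^{-\gamma-1/2}\approx0.217 \]
and $\gamma$ is Euler's constant. Unless we say otherwise, $\eps$ is sufficiently small, and constants $C$ may depend on $X$ and on fixed parameters but not on $\eps$, $N$, or the data.

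\subsection{Main results}
Our first theorem extends both error estimates of \cite{MO} to curved fibers.

\begin{theorem}[Error estimates on a curved fiber]\label{thm:err}
Suppose either that $a=1$, or that $X\in H^3(\T)$ and $1\le a\le2$. Let $u\in H^a(\T)$.
\begin{enumerate}
\item[(i)] If $\delta>\sqrt{\rm e}$ and $\eps\le\eps_0(X,\delta)$, then $f^\delta$ is uniquely defined and
\[ \norm{\Linv u-f^\delta}_{L^2(\T)}\le C(X)\,\frac{\delta^a}{2\log\delta-1}\,\eps^a\norm u_{H^a(\T)}. \]
\item[(ii)] If $0<c_1<c_*$, $\eps\le\eps_0(X,c_1)$, and $1\le N\le c_1/\eps$, then $f^N$ is uniquely defined and
\[ \norm{\Linv u-f^N}_{L^2(\T)}\le C(X,c_1)\,N^{-a}\norm u_{H^a(\T)}. \]
In particular, the error is $O(\eps^a)$ for $N=\lfloor c_1/\eps\rfloor$.
\end{enumerate}
Moreover, $\norm{\Linv u}_{L^2(\T)}\le C|\log\eps|^{-1}\norm u_{H^1(\T)}$.
\end{theorem}

For comparison, the constant in \cite{MO} grows like $\delta^2\log\delta$, and the tangential cutoff there is at most $1/(4\pi\eps)\approx0.080/\eps$.

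To describe the error itself, we introduce the operator $\mc Q:H^1(\T)\to H^{-1}(\T)$,
\begin{equation}\label{Q}
\frac1\pi\mc Qu=-\Big((I-3\Pi)u'-3(\tau\cdot u)\kappa\Big)'+\Big(\frac92|\kappa|^2\,\tau\cdot u-3\kappa\cdot u'\Big)\tau+\big((\tau\times\kappa)\cdot u\big)\,\tau\times\kappa .
\end{equation}

\begin{theorem}[Leading term of the error]\label{thm:lead}
Let $E_\eps u$ denote either $\Linv u-f^\delta$ with $\delta>\sqrt{\rm e}$ fixed, or $\Linv u-f^N$ with $N=\lfloor c_1/\eps\rfloor$ and $0<c_1<c_*$ fixed. For every embedded $X\in C^{1,1}$ and all $u,v\in H^1(\T)$,
\begin{equation}\label{weak}
|\ip{E_\eps u}v|\le C\eps^2\norm u_{H^1}\norm v_{H^1},\qquad \lim_{\eps\to0}\eps^{-2}\ip{E_\eps u}v=\ip{\mc Qu}v .
\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] If $X\in H^3$ and $u\in H^2$, then $\eps^{-2}E_\eps u\rightharpoonup\mc Qu$ weakly in $L^2(\T)$. Hence $\norm{E_\eps u}$ has exact order $\eps^2$ whenever $\mc Qu\ne0$. The kernel of $\mc Q$ has dimension at most six and contains no nonzero constant.
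\item[(ii)] If $X\notin H^3$, then $\eps^{-2}\norm{E_\eps u}\to\infty$ for some constant velocity $u$.
\end{enumerate}
\end{theorem}

Thus the $O(\eps^2)$ estimate of Theorem \ref{thm:err} holds if and only if $X\in H^3$. The total force and the rate of dissipation, on the other hand, are second order accurate on every $C^{1,1}$ fiber. When $\kappa=0$, the symbol of $\mc Q$ is $-2\pi^3k^2$ in the tangential direction and $\pi^3k^2$ in the normal directions, in agreement with the eigenvalues computed in \cite{MO}.

Since $\mc Q$ depends on neither $\delta$ nor $c_1$, a higher rate requires a different approximation.

\begin{theorem}[Corrections of every order]\label{thm:high}
Let $X$ be smooth, $\delta>\sqrt{\rm e}$, and $n\ge2$. Let $U^{(n)}$ be the Stokes flow defined in \eqref{iter}. It is a finite sum of centerline integrals of sources, Stokeslets, and derivatives of Stokeslets, with densities obtained from $u$ by explicit integrations and $n$ inversions of $\Ld$. For $1\le a<n$, its force density $f^{(n)}$ satisfies
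\[ \norm{\Linv u-f^{(n)}}_{L^2(\T)}\le C\eps^a\norm u_{H^a(\T)} . \]
\end{theorem}

Two lemmas take the place of the eigenvalue comparisons in \cite{MO}. The first controls the exact traction in terms of the rescaled surface norm
\[ \norm\phi_*=\norm\phi+\norm{\p_\theta\phi}+\eps\norm{\p_s\phi}. \]

\begin{lemma}[Uniform traction bounds]\label{lem:N}
Let $\phi,\psi\in H^1(\Gamma_\eps)$, and let $(W,p)$ solve \eqref{stokes}. Then
\begin{gather}
\norm{\nabla W}_{L^2(\Omega_\eps)}+\norm p_{L^2(\Omega_\eps)}+\norm{\N\phi}\le C\norm\phi_*,\label{N1}\\
|\ip{\N\phi}{\p_s\psi}+\ip{\p_s\phi}{\N\psi}|\le C\norm\phi_*\norm\psi_* .\label{N2}
\end{gather}
\end{lemma}

The second says that inverting $\Ld$ gains a logarithm which depends on the wavenumber. Set
\[ [k]=\max(1,|k|),\qquad \ell(k)=\log\Big(2+\frac1{\eps[k]}\Big),\qquad \norm f_{\HH^a}=\norm{\ell(D)f}_{H^a(\T)}, \]
where $\ell(D)$ is the Fourier multiplier with symbol $\ell(k)$.

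\begin{lemma}[Invertibility of the regularized operators]\label{lem:inv}
Let $\delta>\sqrt{\rm e}$ and $0<c_1<c_*$. For small $\eps$,
\begin{align}
8\pi\ip{\Ld g}g&\ge\tfrac12(2\log\delta-1)\norm g^2&&\text{for all }g\in L^2(\T),\label{co1}\\
8\pi\ip{\LSB g}g&\ge\log(c_*/c_1)\norm g^2&&\text{if }g=S_Ng,\ N\le c_1/\eps.\label{co2}
\end{align}
For $j=0,1$, the operator $\Ld$ is an isomorphism of $H^j(\T)$, and
\begin{equation}\label{iso}
C^{-1}\norm f_{\HH^j}\le\norm{\Ld f}_{H^j}\le C\norm f_{\HH^j}.
\end{equation}
The same holds for $j=2$ if $X\in H^3$, and for all integers $j\ge0$ if $X$ is smooth.
\end{lemma}

The boundary residuals of the slender body flow lose exactly the weight $\ell$, so no logarithm survives in Theorem \ref{thm:err}. These residuals have size $\eps$. Second order accuracy comes from the reciprocity identity \eqref{ident}, in which they appear only in pairs or through their angular averages.

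Section \ref{sec:line} contains general estimates for line integrals. Lemmas \ref{lem:N} and \ref{lem:inv} are proved in Section \ref{sec:ops}, and the three theorems in Section \ref{sec:err}. Explicit integrals along a straight line are collected in Appendix \ref{app}.

\section{Preliminaries: line integrals along a curved fiber}\label{sec:line}
\subsection{Coordinates and multipliers}
There is $r_0>0$ with $r_0\norm\kappa_{L^\infty}\le\frac12$ such that each point at distance $0<\rho\le r_0$ from the centerline is uniquely of the form $X(s)+\rho e(s,\theta)$. We measure $\theta$ from a parallel normal frame, so that
\[ \p_se=-(\kappa\cdot e)\tau,\quad \p_\theta e=e^\perp:=\tau\times e,\quad \nabla s=\frac{\tau}{1-\rho\kappa\cdot e},\quad dx=(1-\rho\kappa\cdot e)\rho\,d\rho\,d\theta\,ds. \]
The frame need not close up. Nevertheless, $\p_s$ and $\p_\theta$ are globally defined commuting vector fields on the torus of unit normals, and they preserve $ds\,d\theta$. We fix a smooth cutoff $\chi(\rho)$ equal to $1$ for $\rho\le r_0/2$ and to $0$ for $\rho\ge r_0$.

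For $|t|\le1$ let
\[ \omega(s,t)=\frac{X(s)-X(s-t)}t=\int_0^1\tau(s-\lambda t)\,d\lambda . \]
Then $0<c_X\le|\omega|\le1$, $|\omega-\tau(s)|\le C|t|$, and $|\p_s\omega|\le C$. If $X\in H^3$, we also have $\norm{\p_s\omega(\cdot,t)-\kappa}\le C|t|$ and $\norm{\p_s^2\omega(\cdot,t)}\le C$.

Since $\log2\le\ell(k)\le CL$ and $L\le\ell(k)+\log[k]\le C[k]^{1/4}\ell(k)$, we have
\begin{equation}\label{logs}
L\norm f_{H^a}\le C\norm f_{\HH^{a+1/4}},\qquad L\norm f_{L^\infty}\le C\norm f_{\HH^1}.
\end{equation}

We will use multipliers with variable coefficients. Let $M(z,k)$ be smooth in $z\in\R^6$ and supported in a fixed compact set of $z$. Suppose that $|\p_z^\alpha M(z,k)|\le C_\alpha\mu(k)$ for all $\alpha$. Then, for any measurable $z(s,\theta)$,
\begin{equation}\label{freeze}
\norm{M(z(s,\theta),D)f}\le C\norm{\mu(D)f}.
\end{equation}
Indeed, $\sup_z|M(z,D)f(s)|$ is bounded by the $H^4(\R^6)$ norm in $z$, and we may then apply Plancherel's theorem in $s$.

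\subsection{Kernel bounds}
Let $m\in\{2,3\}$. A \emph{kernel of order $m$} is a matrix-valued function $K(\xi,\omega,e)$ of $\xi\in\R\setminus\{0\}$ and $(\omega,e)\in(\R^3\setminus\{0\})\times\R^3$ such that $K$ and each of its $(\omega,e)$-derivatives are bounded, locally uniformly in $(\omega,e)$, by a multiple of
\[ \mu_m(\xi)=|\xi|^{-1}(1+|\xi|)^{1-m}. \]
We call $K$ \emph{regular} if $\mu_m$ can be replaced by $(1+|\xi|)^{-m}$. With $\omega=\omega(s,t)$, $\tau=\tau(s)$, and $e=e(s,\theta)$, define
\begin{equation}\label{RK}
\RR_Kf=\int_{-1}^1\Big[K\big(\tfrac t\eps,\omega,e\big)f(s-t)-K\big(\tfrac t\eps,\tau,e\big)f(s)\Big]\frac{dt}\eps-\int_{|\xi|>1/\eps}K(\xi,\tau,e)\,d\xi\,f(s).
\end{equation}
For a regular kernel, this is a line integral minus its value on the tangent line with constant density:
\begin{equation}\label{RK2}
\RR_Kf=\int_{-1}^1K\big(\tfrac t\eps,\omega,e\big)f(s-t)\frac{dt}\eps-\int_\R K(\xi,\tau,e)\,d\xi\,f(s).
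\end{equation}
Only $c_X\le|\omega|\le1$ and $|e|=1$ occur here. After multiplying by a cutoff, we may therefore assume that $K$ is smooth and compactly supported in $(\omega,e)\in\R^6$.

The last term of \eqref{RK} is $O(\eps^{m-1})|f|$. Direct integration gives
\begin{equation}\label{mom}
\int_{-1}^1\mu_m\big(\tfrac t\eps\big)|t|^{m-1}\frac{dt}\eps\le C\eps^{m-1}L,\qquad
\int_\R\mu_m(\xi)\min(1,|\eps k\xi|)^{m-1}d\xi\le C|\eps k|^{m-1}\ell(k).
\end{equation}

\begin{lemma}[Kernels of order three]\label{lem:K3}
If $K$ has order $3$, then $\norm{\RR_Kf}\le C\eps\norm f_{H^1}$. If $K$ is also even in $\xi$, then
\begin{align}
|\ip{\RR_Kf}g|&\le C\eps^2\big(\norm f_{\HH^1}\norm g_{H^1}+\norm f_{H^1}\norm g_{\HH^1}\big)&&\text{for }g\in H^1(\T),\label{K3a}\\
\norm{\RR_Kf}&\le C\eps^2\norm f_{\HH^2}&&\text{if }X\in H^3.\label{K3b}
\end{align}
\end{lemma}

\begin{proof}
The bracket in \eqref{RK} has norm at most $C\mu_3(t/\eps)|t|\norm f_{H^1}$, and $|\xi|\mu_3(\xi)$ is integrable. This gives the first claim.

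By Taylor's formula, the bracket equals
\[ K\big(\tfrac t\eps,\tau,e\big)\big(f(s-t)-f(s)\big)+\sum_j(\omega_j-\tau_j)\,\p_{\omega_j}K\big(\tfrac t\eps,\tau,e\big)f(s), \]
up to a term of norm at most $C\mu_3(t/\eps)t^2\norm f_{H^1}$. If $K$ is even, we obtain, with $z=(\tau,e)$,
\[ \RR_Kf=M_0(z,D)f+\sum_{j=1}^3\big(M_j(z,D)\tau_j\big)f+O_{L^2}\big(\eps^2L\norm f_{H^1}\big), \]
where
\[ M_0=\int_{-1}^1K\big(\tfrac t\eps,z\big)(\cos\pi kt-1)\frac{dt}\eps,\qquad M_j=\int_{-1}^1\p_{\omega_j}K\big(\tfrac t\eps,z\big)\Big(\frac{\sin\pi kt}{\pi kt}-1\Big)\frac{dt}\eps . \]
By \eqref{mom}, these symbols and their $z$-derivatives are $O(\eps^2k^2\ell(k))$. Hence \eqref{freeze} bounds $\norm{\RR_Kf}$ by $C\eps^2(\norm f_{\HH^2}+L\norm\tau_{H^2}\norm f_{L^\infty}+L\norm f_{H^1})$, and \eqref{logs} gives \eqref{K3b}.

For \eqref{K3a}, put $\tilde M_j=M_j/(i\pi k)$, with value zero at $k=0$. Then
\[ M_j(z,D)f=\p_s\big[\tilde M_j(z,D)f\big]-\p_sz\cdot\nabla_z\tilde M_j(z,D)f,\qquad|\p_sz|\le C. \]
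Integrating by parts and using \eqref{freeze}, we find
\[ |\ip{\RR_Kf}g|\le C\eps^2\big(\norm f_{\HH^1}\norm g_{H^1}+L\norm\tau_{H^1}\norm{f\otimes g}_{H^1}+L\norm f_{H^1}\norm g\big). \]
The product rule and \eqref{logs} finish the proof.
\end{proof}

\begin{lemma}[Kernels of order two]\label{lem:K2}
Let $K$ be regular of order $2$.
\begin{enumerate}
\item[(a)] We have $\norm{\RR_Kf}\le C\norm f$ and $\norm{\RR_Kf}_*\le C\eps\norm f_{\HH^1}$.
\item[(b)] If $X\in H^3$, then $\norm{\p_s\RR_Kf-\RR_Kf'}\le C\eps\norm f_{\HH^1}$.
\item[(c)] Suppose $K-K_\infty(\omega,e)\,\xi|\xi|^{-3}\mathbf 1_{|\xi|>1}$ has order $3$ for some smooth $K_\infty$. Then for each $F\in H^1(\T)$,
\[ (\eps L)^{-1}\RR_KF\to-(\kappa\cdot\nabla_\omega)K_\infty(\tau,e)F-2K_\infty(\tau,e)F'\quad\text{in }L^2 . \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound is Minkowski's inequality in \eqref{RK2}. Next, with $z=(\tau,e)$, write
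\begin{equation}\label{split}
\RR_Kf=M(z,D)f+\int_{-1}^1\Big[K\big(\tfrac t\eps,\omega,e\big)-K\big(\tfrac t\eps,z\big)\Big]f(s-t)\frac{dt}\eps-\int_{|\xi|>1/\eps}K(\xi,z)\,d\xi\,f,
\end{equation}
where $M(z,k)=\int_{-1}^1K(t/\eps,z)({\rm e}^{-i\pi kt}-1)\,dt/\eps$. By \eqref{freeze} and \eqref{mom}, the first term has norm at most $C\eps\norm f_{\HH^1}$, and the others at most $C\eps L\norm f\le C\eps\norm f_{\HH^1}$. The same bound applies to $\p_\theta\RR_Kf=\sum_je^\perp_j\RR_{\p_{e_j}K}f$. Finally, differentiating \eqref{RK2} gives
\begin{equation}\label{comm}
\begin{aligned}
\p_s\RR_Kf-\RR_Kf'&=\sum_j\big(\kappa_j\RR_{\p_{\omega_j}K}f+(\p_se_j)\RR_{\p_{e_j}K}f\big)\\
&\quad+\int_{-1}^1(\p_s\omega-\kappa)\cdot\nabla_\omega K\big(\tfrac t\eps,\omega,e\big)f(s-t)\frac{dt}\eps .
\end{aligned}
\end{equation}
Thus $\norm{\p_s\RR_Kf}\le C\norm f_{H^1}$, which completes (a).

(b) The sum in \eqref{comm} is bounded by (a). The integral has norm at most $C\eps L\norm f_{L^\infty}$, because $\norm{\p_s\omega-\kappa}\le C|t|$. Now use \eqref{logs}.

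(c) The part of order $3$ contributes $O(\eps)$ to $\RR_KF$ by Lemma \ref{lem:K3}. The rest contributes
\[ \eps\int_{\eps<|t|<1}\frac{K_\infty(\omega,e)F(s-t)-K_\infty(\tau,e)F(s)}{t}\,\frac{dt}{|t|}. \]
The quotient is bounded in $L^2$. As $t\to0$ we have $(\omega-\tau)/t\to-\kappa/2$ in $L^2$, so the quotient tends in $L^2$ to $-\frac12(\kappa\cdot\nabla_\omega)K_\infty F-K_\infty F'$. The measure $dt/(L|t|)$ on $\eps<|t|<1$ has mass $2$ and concentrates at $t=0$.
\end{proof}

\section{The slender body PDE and the regularized operators}\label{sec:ops}
\subsection{Proof of Lemma \ref{lem:N}: uniform traction bounds}
We use the following theorem of Fabes, Kenig, and Verchota \cite{FKV}; see also \cite{MW}. Let $\mc O\subset\R^3$ be a bounded Lipschitz domain with connected boundary, and let $(W,p)\in H^1\times L^2$ solve the Stokes equations in $\mc O$, with $W|_{\p\mc O}\in H^1(\p\mc O)$. Let $\bar p$ be the mean of $p$ over $\mc O$. Then $\nabla W$ and $p$ have nontangential limits almost everywhere, and the nontangential maximal functions of $\nabla W$ and $p-\bar p$ are bounded in $L^2(\p\mc O)$ by $C\norm{\nabla_{\tan}W}_{L^2(\p\mc O)}$. The constant is dilation invariant and depends only on the Lipschitz character of $\mc O$.

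\begin{proof}[Proof of Lemma \ref{lem:N}]
We first show that $\norm p_{L^2}\le C\norm{\nabla W}_{L^2}$ uniformly in $\eps$. For $C^2$ centerlines such a bound appears in \cite{MOS}. On the fixed exterior domain $\Omega_{r_0/2}$, it follows from the solvability of the divergence equation \cite[Chapter III]{Galdi}. Next, $\nabla p=\Delta W$ and $\nabla W$ is biharmonic, so interior estimates on a Whitney covering give
\[ \norm{{\rm dist}(\cdot,\Gamma_\eps)\nabla p}_{L^2(\Omega_\eps)}\le C\norm{\nabla W}_{L^2(\Omega_\eps)} . \]
For $w=\chi p$ on a normal ray, integration by parts gives $\int_\eps^{r_0}w^2\rho\,d\rho=-\int_\eps^{r_0}(\rho^2-\eps^2)w\,\p_\rho w\,d\rho$. Hence
\[ \int_\eps^{r_0}w^2\rho\,d\rho\le4\int_\eps^{r_0}(\rho-\eps)^2|\p_\rho w|^2\rho\,d\rho . \]
Integrating in $s$ and $\theta$ yields the pressure bound.

The extension $\Psi=(2-\rho/\eps)_+\phi(s,\theta)$ satisfies $\norm{\nabla\Psi}_{L^2(\Omega_\eps)}\le C\norm\phi_*$. Testing \eqref{stokes} with $W-\Psi$ gives
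\[ \int_{\Omega_\eps}|\nabla W|^2=\int_{\Omega_\eps}\big(\nabla W:\nabla\Psi-p\dive\Psi\big). \]
This bounds the first two terms of \eqref{N1}.

Every point of $\Gamma_\eps$ has interior and exterior tangent balls of radius $\eps$. Fix such a point. Let $\mc O_\lambda$ be the intersection of $\Omega_\eps$ with the cylinder centered there with axis $e$, radius $\lambda$, and height $2\lambda$. For a small fixed $c$ and $c\eps\le\lambda\le2c\eps$, these domains have uniform Lipschitz character. For almost every $\lambda$, the trace of $W$ lies in $H^1(\p\mc O_\lambda)$: it is $H^1$ on each face, and it has no jumps across edges because it lies in $H^{1/2}$. We apply the quoted theorem, average over $\lambda$, and sum over a covering of $\Gamma_\eps$ with bounded overlap. The result is
\[ \int_{\Gamma_\eps}\big(|\nabla W|^2+p^2\big)dS\le C\int_{\Gamma_\eps}|\nabla_{\tan}\phi|^2dS+\frac C\eps\int_{\Omega_\eps}\big(|\nabla W|^2+p^2\big)dx\le\frac C\eps\norm\phi_*^2 . \]
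Since $\norm{\N\phi}^2\le C\eps\int_{\Gamma_\eps}|\bm\sigma|^2dS$, this proves \eqref{N1}.

For \eqref{N2}, let $Z=\chi(\rho)\tau(s)$. This field is Lipschitz, independent of $\eps$, and tangent to every $\Gamma_\rho$. The Stokes equations give the Rellich identity
\[ \dive\big(\bm\sigma\,(Z\cdot\nabla)W-|\mc E|^2Z\big)=\bm\sigma:(\nabla W\nabla Z)-|\mc E|^2\dive Z . \]
Integrate over $\Omega_\rho$ and let $\rho\downarrow\eps$, using the maximal function bounds. On $\Gamma_\eps$ we have $(Z\cdot\nabla)W=J^{-1}\p_s\phi$. Therefore $|\ip{\N\phi}{J^{-1}\p_s\phi}|\le C\norm\phi_*^2$. Since $\norm{(1-J^{-1})\p_s\phi}\le C\norm\phi_*$, we may drop the factor $J^{-1}$. Polarization gives \eqref{N2}.
\end{proof}

\subsection{Limiting traction in a cross section}
For Theorem \ref{thm:lead} we need the limit of $\N$ on three particular angular profiles.

\begin{lemma}[Planar limit]\label{lem:2D}
Let $\psi=a_1e+a_2e^\perp+(a_3\cdot e)\tau$, where $a_1,a_2\in L^2(\T)$ and $a_3\in L^2(\T;\R^3)$. If $\norm{\phi_\eps}_*$ is bounded and $\phi_\eps\to\phi$ in $L^2$, then $\ip{\N\phi_\eps}\psi\to2\pi\ip\phi{(2I-\Pi)\psi}$.
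\end{lemma}

\begin{proof}
By \eqref{N1} we may assume that the $a_i$ are smooth. In each normal plane, $\eps\psi/\rho$ is the sum of a source, a vortex, and an axial dipole. It is thus harmonic with zero planar divergence. Let $Y$ be twice the symmetric part of its planar gradient. Then $Y$ has zero trace and zero planar divergence, and $|Y|+|\p_sY|\le C\eps\rho^{-2}$. At $\rho=\eps$ we have $-\eps Ye=(2I-\Pi)\psi$.

Let $W$ solve \eqref{stokes} with data $\phi_\eps$, and put $\Psi=\chi\eps\psi/\rho$. Since $\nabla\Psi+\nabla\Psi^{\rm T}=\chi Y+O(\eps/\rho)$,
\begin{align*}
\ip{\N\phi_\eps}\psi&=\int_{\Omega_\eps}\nabla W:\chi Y\,dx+O(\eps L^{1/2})\\
&=2\pi\ip{J\phi_\eps}{(2I-\Pi)\psi}-\int_{\Omega_\eps}W\cdot\dive(\chi Y)\,dx+O(\eps L^{1/2}).
\end{align*}
Integration along normal rays and \eqref{N1} give $\norm{W(X+\rho e)}\le CL^{1/2}$ for $\eps\le\rho\le r_0$. Also $|\dive(\chi Y)|\le C\eps\rho^{-2}$. Hence the last integral is $O(\eps L^{3/2})$.
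\end{proof}

\subsection{Proof of Lemma \ref{lem:inv}: invertibility of the regularized operators}
Using $\int_{-1}^1\big(\frac{\pi}{2|\sin(\pi t/2)|}-\frac1{|t|}\big)dt=-2\log\frac\pi4$, we rewrite \eqref{LSB} as
\begin{equation}\label{LSB2}
8\pi\LSB f=\Big[I-3\Pi+2\log\frac2\eps\,(I+\Pi)\Big]f+\int_{-1}^1\frac{\mc S(\omega)f(s-t)-\mc S(\tau)f(s)}{|t|}\,dt .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
For $\eps$-dependent operators on $L^2(\T)$, write $B\simeq B'$ if $B-B'$ converges in Hilbert--Schmidt norm as $\eps\to0$. The limit need not be zero. This relation is preserved under composition with fixed bounded operators.

Put $\eta=\delta\eps$. The kernel in \eqref{Ld} differs from $(I+\Pi(s))(t^2+\eta^2)^{-1/2}$ by a uniformly bounded function that converges pointwise. Let $K_0,K_1$ be the modified Bessel functions. The difference
\[ \int_{-1}^1\frac{\cos\pi kt}{\sqrt{t^2+\eta^2}}\,dt-2K_0(\pi\eta[k]) \]
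is uniformly $O(1/[k])$ and converges for each $k$. Indeed, for $k\ne0$ it is minus the same integral over $|t|>1$, and for $k=0$ the logarithms cancel. Therefore
\begin{equation}\label{model}
8\pi\Ld\simeq2(I-\Pi)+(I+\Pi)\nu(D),\qquad\nu(k)=2\log\delta-1+2K_0(\pi\delta\eps[k]).
\end{equation}
Similarly, $\int_{-1}^1(\cos\pi kt-1)|t|^{-1}dt=-2\log(\pi[k])-2\gamma+O(1/[k])$. By \eqref{LSB2}, on polynomials of degree at most $c_1/\eps$ the operator $8\pi\LSB$ agrees with an operator satisfying the relation in \eqref{model}, now with
\[ \nu(k)=2\log\frac{c_*}{\min(\eps[k],c_1)}\ge2\log\frac{c_*}{c_1}. \]

In both cases $|\nu(k)-\nu(k')|\le2|\log([k]/[k'])|$, where for \eqref{model} we use $xK_1(x)\le1$. The differences $\nu(k)-\nu(k')$ also converge as $\eps\to0$. The commutator $[\Pi,\nu(D)]$ has matrix entries $\widehat\Pi(k-k')(\nu(k')-\nu(k))$. Since $\Pi\in H^1$ and $\sum_k\log^2([k+n]/[k])\le Cn^2$, dominated convergence gives $\Pi\nu(D)\simeq\nu(D)\Pi$. Each of the two operators thus has the form
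\[ 2(I-\Pi)+\Pi\nu(D)\Pi+\nu(D)+B,\qquad B\simeq0 . \]
The symbol $\nu^{-1/2}$ is uniformly bounded and tends to zero pointwise. Consequently,
\begin{equation}\label{small}
B\simeq0\quad\Longrightarrow\quad\norm{B\nu(D)^{-1/2}}_{L^2\to L^2}\to0 .
\end{equation}
For small $\eps$, each quadratic form is therefore at least $\frac12\ip{\nu(D)g}g$. This proves \eqref{co1} and \eqref{co2}.

The symbol in \eqref{model} is comparable to $\ell$, and
\[ 8\pi\Pi\Ld\simeq2\nu(D)\Pi,\qquad8\pi(I-\Pi)\Ld\simeq(\nu(D)+2)(I-\Pi). \]
With \eqref{small}, this gives $\norm f_{\HH^0}\le\norm{\Pi f}_{\HH^0}+\norm{(I-\Pi)f}_{\HH^0}\le C\norm{\Ld f}+o(1)\norm f_{\HH^0}$. The opposite inequality follows from \eqref{model}. Hence \eqref{iso} holds for $j=0$.

For $j\ge1$, substitute $s'=s-t$ and $R=t\omega$ in \eqref{Ld}, and differentiate in $s$. The bounds on $\omega$ and \eqref{logs} give
\begin{equation}\label{commA}
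\norm{\p_s^j\Ld f-\Ld\p_s^jf}\le CL\norm f_{H^{j-1}}\le C\norm f_{\HH^{j-3/4}}.
\end{equation}
When $j=2$, the terms containing $\p_s^2\omega$ or $\Pi''$ are estimated using $\norm f_{L^\infty}$. Interpolating between $\HH^0$ and $\HH^j$ and absorbing, we obtain \eqref{iso}. For fixed $\eps$, the local part of $\Ld$ is invertible on $H^j$. The integral part is compact on $L^2$ and satisfies \eqref{commA}, so it is compact on $H^j$. The Fredholm alternative now gives surjectivity.
\end{proof}

We also record how the two operators differ. By \eqref{Ld}, \eqref{LSB2}, and $\int_{-1}^1(t^2+\eta^2)^{-1/2}dt=2\operatorname{arsinh}(1/\eta)$, the difference $\Ld-\LSB$ is exactly the operator \eqref{RK} with $\delta\eps$ in place of $\eps$ and
\begin{equation}\label{Kdiff}
K=\frac{I+\hat\omega\hat\omega^{\rm T}}{8\pi}\Big(\frac1{\sqrt{\xi^2|\omega|^2+1}}-\frac1{|\xi||\omega|}\Big).
\end{equation}
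This kernel is even, has order $3$, and does not depend on $\delta$. The weight $\ell$ decreases as $\eps$ increases. For $\delta\ge1$ and $\delta\eps$ small, Lemma \ref{lem:K3} therefore gives
\begin{equation}\label{consist}
\norm{(\Ld-\LSB)f}\le C(X)(\delta\eps)^a\norm f_{\HH^a}\qquad\text{for }a=1,\text{ and for }a=2\text{ if }X\in H^3 .
\end{equation}

\section{Error in the slender body approximation}\label{sec:err}
In this section $\delta>\sqrt{\rm e}$ is fixed, and we write $A=\Ld$ and $E=\Linv-A^{-1}$.

\subsection{Residuals of the slender body flow}
As in \cite{MOS}, we compare the exact solution with the flow of a line of Stokeslets and doublets. We continue this flow into the fiber using a regularized Stokeslet \cite{C}. Choose a radial $\varphi\in C_c^\infty(\{|z|<1/2\})$, not of one sign, with $\int\varphi=1$ and $\int|z|^2\varphi=3/2$. Put $G=\varphi*\mc S/8\pi$. Since $\mc S$ is biharmonic away from the origin, the mean value formula gives
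\[ 8\pi G(z)=\mc S(z)+\tfrac12\mc D(z)\quad\text{for }|z|\ge\tfrac12,\qquad\mc D=\tfrac12\Delta\mc S=\frac{I-3\hat z\hat z^{\rm T}}{|z|^3}. \]
Let $T(z)[f]$ be the stress of the flow $G(z)f$. The functions $G$ and $T$ are smooth, $G$ is even, and $T$ is odd. For $|z|\ge\frac12$, $T$ is the sum of
\[ T_0(z)[f]=-\frac3{4\pi}\frac{zz^{\rm T}(z\cdot f)}{|z|^5} \]
and a term homogeneous of degree $-4$. The slender body flow is
\[ U_f(x)=\int_\T G\Big(\frac{x-X(s')}\eps\Big)f(s')\frac{ds'}\eps . \]
It solves the homogeneous Stokes equations in $\Omega_\eps$, and we denote its stress by $\bm\sigma_f$. Define the velocity residual $r_f$, the traction residual $q_f$, and the flux $\Phi_f$ through a cross section by
\[ U_f|_{\Gamma_\eps}=Af+r_f,\qquad\N U_f=J(f+q_f),\qquad\Phi_f(s)=\int_0^{2\pi}\!\!\int_0^\eps\bm\sigma_f\tau\,\rho\,d\rho\,d\theta . \]

Consider the kernels
\[ K^r=G(\xi\omega+e)-\frac{I+\hat\omega\hat\omega^{\rm T}}{8\pi\sqrt{\xi^2|\omega|^2+\delta^2}},\quad K^q=-2\pi T(\xi\omega+e)[\,\cdot\,]e,\quad K^\Phi=2\pi\int_0^1T(\xi\omega+\lambda e)\lambda\,d\lambda . \]
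Expanding in $1/\xi$ shows that they are regular of order $2$. They satisfy the hypothesis of Lemma \ref{lem:K2}(c) with
\begin{equation}\label{tails}
K^r_\infty=\tfrac1{8\pi}(e\cdot\nabla)\mc S(\omega),\qquad K^q_\infty=-2\pi T_0(\omega)[\,\cdot\,]e,\qquad K^\Phi_\infty=\pi T_0(\omega).
\end{equation}
For orthonormal $\tau,e$, we compute in Appendix \ref{app1} that
\begin{equation}\label{straight}
8\pi\int_\R K^r(\xi,\tau,e)\,d\xi=I-3\Pi+2\log\delta\,(I+\Pi),\qquad\int_\R K^q(\xi,\tau,e)\,d\xi=I .
\end{equation}
In addition, $\int_\R K^\Phi d\xi$ is odd in $e$. Hence \eqref{RK2} gives
\[ r_f=\RR_{K^r}f,\qquad q_f=\RR_{K^q}f,\qquad\Phi_f=\eps\,(P\RR_{K^\Phi}f)\tau . \]
By Lemma \ref{lem:K2}(a),
\begin{equation}\label{res1}
\norm{r_f}_*+\norm{q_f}+\eps^{-1}\norm{\Phi_f}\le C\eps\norm f_{\HH^1}.
\end{equation}

The averages $Pr_f$ and $Pq_f$ are unchanged if $K^r$ and $K^q$ are replaced by their even parts in $e$. These even parts have order $3$, because $K^r_\infty$ and $K^q_\infty$ are odd in $e$. They are also even in $\xi$, because $K^r$ and $K^q$ are invariant under $(\xi,e)\mapsto(-\xi,-e)$. Lemma \ref{lem:K3}, together with \eqref{res1} and $J=1+O(\eps)$, therefore yields
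\begin{gather}
|\ip{Jr_f}g|\le C\eps^2\big(\norm f_{\HH^1}\norm g_{H^1}+\norm f_{H^1}\norm g_{\HH^1}\big),\label{res2}\\
\norm{P(Jr_f)}+\norm{P(Jq_f)}\le C\eps^2\norm f_{\HH^2}\qquad\text{if }X\in H^3.\label{res3}
\end{gather}

Now let $u=Af$ and $v=Ag$ with $f,g\in H^1(\T)$. Since $u=U_f-r_f$ on $\Gamma_\eps$ and $PJ=1$,
\begin{equation}\label{Eu}
Eu=P(Jq_f)-P\N r_f .
\end{equation}
Since $v=U_g-r_g$ on $\Gamma_\eps$, the symmetry of $\N$ gives $\ip{\N r_f}v=\ip{r_f}{J(g+q_g)}-\ip{\N r_f}{r_g}$. We arrive at the exact identity
\begin{equation}\label{ident}
\ip{Eu}v=\ip{Jq_f}v-\ip{Jr_f}g-\ip{Jr_f}{q_g}+\ip{\N r_f}{r_g}=:I_1+I_2+I_3+I_4,
\end{equation}
where each $I_j$ includes its sign.

\subsection{Proof of Theorem \ref{thm:err}: error estimates}
\begin{proof}
We first show that
\begin{equation}\label{fixed}
\norm{Eu}\le C\eps^a\norm u_{H^a}\qquad\text{for }a=1,\text{ and for }a=2\text{ if }X\in H^3,
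\end{equation}
with a constant that may depend on $\delta$. The case $a=1$ follows from \eqref{Eu}, \eqref{N1}, \eqref{res1}, and \eqref{iso}. Since $L\norm f\le C\norm f_{\HH^1}\le C\norm u_{H^1}$, it also implies the last assertion of the theorem.

Let $X\in H^3$, and take $u,v\in H^2$ with $\norm u_{H^2}=\norm v=1$. By \eqref{iso}, $\norm f_{\HH^2}+\norm g_{\HH^0}\le C$. Then \eqref{res3} gives $|I_1|+|I_2|\le C\eps^2$.

In $I_3$ and $I_4$ we move a derivative from $g$ to $f$. Write $g=h+h'$ with $h$ periodic, so that $\norm h_{\HH^1}\le C$. By \eqref{res1} and Lemma \ref{lem:K2}(b),
\[ \norm{r_f}_*+\norm{\p_sr_f}+\norm{r_h}_*+\norm{q_h}+\norm{r_g-\p_sr_h}+\norm{q_g-\p_sq_h}\le C\eps . \]
By Lemma \ref{lem:K2}(a), $\norm{(J-1)q_g}\le C\eps\norm g\le C\eps$. Integrating by parts in $I_3$ and applying Lemma \ref{lem:N} in $I_4$, we find
\[ I_3=\ip{\p_sr_f}{q_h}+O(\eps^2)=O(\eps^2),\qquad I_4=-\ip{\p_sr_f}{\N r_h}+O(\eps^2)=O(\eps^2). \]
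Since $H^2$ is dense in $L^2$, this proves \eqref{fixed}.

By interpolation, it suffices to prove (i) and (ii) for $a=1,2$. For the rest of this proof, let $A$ be the operator \eqref{Ld} with the particular value $\delta=2$, and let $f=A^{-1}u$. The constants in \eqref{fixed} and \eqref{iso} then depend only on $X$.

For general $\delta$ we have $\Ld(f^\delta-f)=(A-\Ld)f$. By \eqref{co1} and \eqref{consist},
\[ \norm{f^\delta-f}\le C(X)\frac{(\delta\eps)^a}{2\log\delta-1}\norm u_{H^a}. \]
The quantity $\delta^a/(2\log\delta-1)$ has a positive lower bound, so (i) follows from \eqref{fixed}.

For (ii), \eqref{co2} shows that $f^N$ exists and is unique. By \eqref{approx},
\[ S_N\LSB(f^N-S_Nf)=S_N\big[A(f-S_Nf)+(A-\LSB)S_Nf\big]. \]
By \eqref{iso} and \eqref{consist}, the right side has norm at most $C(N^{-a}+\eps^a)\norm f_{\HH^a}$. Using \eqref{co2} again, we obtain
\begin{equation}\label{fN}
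\norm{f^N-f}\le CN^{-a}\norm u_{H^a}.
\end{equation}
Together with \eqref{fixed}, this proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:lead}: leading term of the error}
Here $X$ is only $C^{1,1}$, so \eqref{res3} is unavailable. In its place we use the following balance of forces.

\begin{lemma}[Force balance]\label{lem:flux}
For $f,v\in H^1(\T)$, we have $\ip{Jq_f}v=-\ip{\Phi_f}{v'}+O(\eps^2\norm f_{H^1}\norm v_{H^1})$.
\end{lemma}

\begin{proof}
Extend $v$ to $\Sigma_\eps$ as $v(s(x))$. We have $-\dive\bm\sigma_f=\eps^{-3}\int_\T\varphi((x-X(s'))/\eps)f(s')\,ds'$. The divergence theorem in $\Sigma_\eps$, with the formulas for $\nabla s$ and $dx$, gives
\[ \ip fv+\ip{Jq_f}v=\ip{\N U_f}v=\ip f{\tilde v}-\ip{\Phi_f}{v'},\qquad\tilde v(s')=\int\varphi(z)\,v\big(s(X(s')+\eps z)\big)\,dz . \]
Now $s(X(s')+\eps z)=s'+\eps z\cdot\tau(s')+O(\eps^2)$. After a rotation of $z$, we see that $\tilde v(s')$ differs from $\int\varphi(z)v(s'+\eps z_1)\,dz$ by at most
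\[ \int|\varphi(z)|\int_{|t|\le C\eps^2}|v'(s'+\eps z_1+t)|\,dt\,dz . \]
This has norm at most $C\eps^2\norm{v'}$. Finally, $v\mapsto\int\varphi(z)v(\cdot+\eps z_1)\,dz$ is a Fourier multiplier with symbol $1+O(\eps^2k^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lead}]
We begin with the $\delta$-regularization. The bound in \eqref{weak} follows from \eqref{ident} and \eqref{iso}. We use Lemma \ref{lem:flux} and \eqref{res1} for $I_1$, \eqref{res2} for $I_2$, and \eqref{res1} and \eqref{N1} for $I_3$ and $I_4$.

Both $E$ and $\mc Q$ are symmetric, so it suffices to find the limit for $v=u$. Put
\[ F=(I+\Pi)^{-1}u=u-\tfrac12(\tau\cdot u)\tau,\qquad f=4\pi F/L,\qquad u_\eps=Af . \]
We claim that $u_\eps\to u$ in $H^1$. Indeed, with $\eta=\delta\eps$,
\[ u_\eps=O_{H^1}(1/L)+\int_{-1}^1\Big[\sqrt{\frac{t^2+\eta^2}{t^2|\omega|^2+\eta^2}}\,(I+\hat\omega\hat\omega^{\rm T})F(\cdot-t)\Big]\frac{dt}{2L\sqrt{t^2+\eta^2}} . \]
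The bracket is bounded in $H^1$. Since $\omega(\cdot,t)\to\tau$ in $H^1$, it tends to $u$ in $H^1$ as $t\to0$, uniformly in $\eta$. The measure concentrates at $t=0$ and its mass tends to $1$. This proves the claim. By \eqref{iso}, it also follows that
\begin{equation}\label{zero}
\norm{A^{-1}u}_{H^1}\le C\norm{u-u_\eps}_{H^1}+\norm f_{H^1}\to0\qquad\text{for every }u\in H^1 .
\end{equation}

By the bound in \eqref{weak}, we may replace $u$ by $u_\eps$, and so use \eqref{ident} with $g=f$. Set
\[ w=\tfrac32(\tau\cdot u)\kappa,\qquad\beta=(\tau\times\kappa)\cdot u . \]
The definition of $F$ gives
\[ 3(\tau\cdot F)\kappa=w,\qquad\kappa\cdot F+2\tau\cdot F'=\tau\cdot u',\qquad e\cdot F'=e\cdot(u'-\tfrac13w). \]
We apply Lemma \ref{lem:K2}(c) with \eqref{tails} and the formula
\[ (e\cdot\nabla)\mc S(z)F=\frac{(z\cdot F)e+(e\cdot F)z-(z\cdot e)F}{|z|^3}-\frac{3(z\cdot e)(z\cdot F)z}{|z|^5}. \]
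It shows that $r_f/\eps$ converges in $L^2$ to
\begin{align*}
\phi&=\tfrac12\big[(\kappa\cdot e)F-(e\cdot F)\kappa\big]-\tfrac12(\kappa\cdot F+2\tau\cdot F')e+\big[\tfrac32(\kappa\cdot e)(\tau\cdot F)-e\cdot F'\big]\tau\\
&=-\tfrac12(\tau\cdot u')e+\tfrac12\beta e^\perp+\big((w-u')\cdot e\big)\tau .
\end{align*}
In the same way,
\[ -4\pi\big((\kappa\cdot\nabla)T_0(\tau)[F]+2T_0(\tau)[F']\big)=w\tau^{\rm T}+\tau w^{\rm T}+3(\tau\cdot u')\Pi . \]
Hence $q_f/\eps\to-2\pi(w\cdot e)\tau$ and $\Phi_f/\eps^2\to\pi(w+3\Pi u')$ in $L^2$.

We can now pass to the limit in each term. We use Lemma \ref{lem:flux} for $I_1$, \eqref{res2} for $I_2$, and Lemma \ref{lem:2D} with \eqref{N1} for $I_4$. Recalling that $\norm f_{H^1}=O(1/L)$ and $P(ee^{\rm T})=\frac12(I-\Pi)$, we obtain
\begin{align*}
\eps^{-2}I_1&\to-\pi\int_\T\big(w\cdot u'+3(\tau\cdot u')^2\big)ds,&\eps^{-2}I_2&\to0,\\
\eps^{-2}I_3&\to\pi\int_\T w\cdot(w-u')\,ds,&\eps^{-2}I_4&\to2\pi\ip\phi{(2I-\Pi)\phi}=\pi\int_\T\big(\beta^2+|w-u'|^2\big)ds .
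\end{align*}
The sum of these limits is
\begin{equation}\label{Qform}
\pi\int_\T\big(|u'|^2-3(\tau\cdot u')^2-4w\cdot u'+2|w|^2+\beta^2\big)ds=\ip{\mc Qu}u .
\end{equation}
This proves \eqref{weak} for the $\delta$-regularization.

For the truncation, take $\delta=2$, $f=A^{-1}u$, $g=A^{-1}v$, and $\mc Z=\LSB-A$. By \eqref{approx} and symmetry,
\[ \ip{f-f^N}v=\ip{f-f^N}{A(g-S_Ng)-\mc ZS_Ng}+\ip f{\mc ZS_Ng}. \]
The weight $\ell$ is bounded for $|k|>N$, so $\norm{A(g-S_Ng)}\le C\eps\norm g_{H^1}$. Using \eqref{fN}, and Lemma \ref{lem:K3} for the kernel \eqref{Kdiff}, we get
\[ |\ip{f-f^N}v|\le C\eps^2\big(\norm u_{H^1}\norm g_{H^1}+\norm f_{H^1}\norm v_{H^1}\big). \]
This is at most $C\eps^2\norm u_{H^1}\norm v_{H^1}$, and it is $o(\eps^2)$ by \eqref{zero}. So \eqref{weak} holds for the truncation as well.

In (i), Theorem \ref{thm:err} shows that $\eps^{-2}E_\eps u$ is bounded in $L^2$. By \eqref{weak} it converges weakly to $\mc Qu$, and thus $\liminf\eps^{-2}\norm{E_\eps u}\ge\norm{\mc Qu}$. Because $I-3\Pi$ is invertible, $\mc Qu=0$ is a linear first order system with bounded coefficients for the pair $\big(u,(I-3\Pi)u'-3(\tau\cdot u)\kappa\big)\in\R^6$. Hence $\dim\ker\mc Q\le6$.

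If a constant $u$ lies in the kernel, then \eqref{Qform} gives $w=0$ and $\beta=0$. The first equation makes $(\tau\cdot u)^2$ constant. Since $\int_\T\tau\,ds=0$, we get $\tau\cdot u=0$, and so $\kappa\cdot u=0$. Thus $u$ is orthogonal to $\tau$, $\kappa$, and $\tau\times\kappa$ almost everywhere, which forces $u=0$.

For (ii), suppose that $\liminf\eps^{-2}\norm{E_\eps u}<\infty$ for each of the three coordinate vectors $u$. By \eqref{weak}, $\mc Qu\in L^2$ for each of them. By \eqref{Q}, this means that $\tau_j\kappa\in H^1$ for $j=1,2,3$. Then $\kappa=\sum_j\tau_j(\tau_j\kappa)\in H^1$, so $X\in H^3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}: corrections of every order}
Now $X$ is smooth. We cancel the angular modes of the residual with higher singularities along the centerline, an idea used formally by Johnson \cite{J}. Let $P_d$ be the projection onto trigonometric polynomials of degree at most $d$ in $\theta$, so that $P_0=P$. Let $\mc M_d(z)$ be the matrix whose columns are the source $z/|z|^3$ and the columns of $\p^\alpha\mc S(z)$ for $1\le|\alpha|\le d+2$. The following lemma is proved in Appendix \ref{app2}.

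\begin{lemma}[Multipole densities]\label{lem:multi}
There is a smooth matrix function $\Theta_d(s,\theta)$, independent of $\eps$, such that for every $\phi\in L^2$,
\[ \Big(\int_\R\mc M_d(\xi\tau+e)\,d\xi\Big)P[\Theta_d\phi]=(P_d-P)\phi . \]
\end{lemma}

For boundary data $\phi$, define an exact Stokes flow in $\Omega_\eps$ by
\[ \mc U_d\phi(x)=U_f(x)+\int_\T\mc M_d\Big(\frac{x-X(s')}\eps\Big)g(s')\frac{ds'}\eps,\qquad f=A^{-1}P\phi,\quad g=P[\Theta_d\phi]. \]
With $d_j=j(n+4)$, set
\begin{equation}\label{iter}
\phi_0=u,\qquad\phi_{j+1}=\phi_j-\mc U_{d_j}\phi_j\big|_{\Gamma_\eps},\qquad U^{(n)}=\sum_{j=0}^{n-1}\mc U_{d_j}\phi_j .
\end{equation}
The force density $f^{(n)}=P\N U^{(n)}$ is the angular integral of the explicit traction of $U^{(n)}$. No boundary value problem has to be solved to compute it.

\begin{proof}[Proof of Theorem \ref{thm:high}]
For $b\ge0$, put $|\phi|_b=\norm{(1-\p_s^2)^{b/2}(1-\p_\theta^2)^{1/2}\phi}$. We claim that on $\Gamma_\eps$, for $0\le\vartheta<1$,
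\begin{align}
|\mc U_d\phi-P_d\phi|_b&\le C\eps^\vartheta|\phi|_{b+\vartheta},\label{step}\\
|(I-P_{d+n+4})\mc U_d\phi|_b&\le C\eps^n|\phi|_b .\label{tail}
\end{align}
By \eqref{iso} and interpolation, $\norm f_{H^b}+\norm g_{H^b}\le C|\phi|_b$ for all $b\ge0$. Again by interpolation, it suffices to prove \eqref{step} and \eqref{tail} for integer $b$.

By Lemma \ref{lem:multi}, $\mc U_d\phi-P_d\phi=\RR_{K^r}f+\RR_Kg$ with $K=\mc M_d(\xi\omega+e)$. Only arguments of length at least $1$ occur, so we may cut off $\mc M_d$ near the origin. Then $K$ is regular of order $2$, and we apply \eqref{split} to both terms. The symbol $M$ and its $z$-derivatives are bounded by
\[ C\int_\R(1+|\xi|)^{-2}|\eps k\xi|^\vartheta d\xi\le C|\eps k|^\vartheta . \]
So the first term of \eqref{split} obeys \eqref{step}, by the chain rule and \eqref{freeze}. All $(s,\theta)$-derivatives of the bracket in \eqref{split} are $O(|t|(1+|t|/\eps)^{-2})$. The remaining terms therefore contribute at most $C\eps L|\phi|_b$. This proves \eqref{step}.

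For \eqref{tail}, put $z=\xi\omega+e$ with $\xi=t/\eps$. Each entry of $G(z)$ or $\mc M_d(z)$ is a finite sum of terms $Y(z)|z|^{-2m-1}$, where $Y$ is a polynomial of degree at most $\min(2m,d+4)$. We have
\[ |z|^2=(1+\xi^2|\omega|^2)(1+y),\qquad y=\frac{2\xi\,(\omega-\tau)\cdot e}{1+\xi^2|\omega|^2}. \]
The function $y$ has degree one in $\theta$. Since $\omega-\tau=O(\eps|\xi|)$, both $y$ and all its $(s,\theta)$-derivatives are $O(\eps)$. Replace $(1+y)^{-m-1/2}$ by its Taylor polynomial of degree $n$. This produces a trigonometric polynomial of degree at most $d+n+4$. The error and its $(s,\theta)$-derivatives are $O(\eps^{n+1}(1+|\xi|)^{-1})$. Integration over $|\xi|\le1/\eps$ gives $O(\eps^{n+1}L)$, which proves \eqref{tail}.

On $\Gamma_\eps$ we have $\phi_j=u-\sum_{i<j}\mc U_{d_i}\phi_i$. Since $(I-P_{d_j})u=0$,
\[ \phi_{j+1}=-(\mc U_{d_j}\phi_j-P_{d_j}\phi_j)-\sum_{i<j}(I-P_{d_j})\mc U_{d_i}\phi_i . \]
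Thus $|\phi_{j+1}|_b\le C\eps^\vartheta|\phi_j|_{b+\vartheta}+C\eps^n\sum_{i<j}|\phi_i|_b$. By induction,
\[ |\phi_j|_b\le C\eps^{j\vartheta}\norm u_{H^{b+j\vartheta}}\qquad(j\le n). \]
We use this for $j=n$, first with $(b,\vartheta)=(0,a/n)$ and then with $(b,\vartheta)=(1,(a-1)/n)$. By \eqref{N1},
\[ \norm{\Linv u-f^{(n)}}\le\norm{\N\phi_n}\le C\big(|\phi_n|_0+\eps|\phi_n|_1\big)\le C\eps^a\norm u_{H^a}.\qedhere \]
\end{proof}

\appendix
\section{Integrals along a straight line}\label{app}
\subsection{Calculation of the velocity and traction}\label{app1}
We verify \eqref{straight}. Let $\tau,e$ be orthonormal and $z=\xi\tau+e$, so that $|z|^2=1+\xi^2$. Integrating over $\xi\in\R$, we have
\[ \int|z|^{-3}=2,\qquad\int|z|^{-5}=\frac43,\qquad\int\xi^2|z|^{-5}=\frac23,\qquad\int\Big(\frac1{|z|}-\frac1{\sqrt{\xi^2+\delta^2}}\Big)=2\log\delta . \]
Terms that are odd in $\xi$ integrate to zero. It follows that
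\begin{gather*}
\int\Big(\mc S(z)-\frac{I+\Pi}{\sqrt{\xi^2+\delta^2}}\Big)d\xi=2\log\delta\,(I+\Pi)-2\Pi+2ee^{\rm T},\\
\int\mc D(\xi\tau+\rho e)\,d\xi=\frac2{\rho^2}(I-\Pi-2ee^{\rm T}).
\end{gather*}
Adding half of the second formula at $\rho=1$ to the first gives the first identity in \eqref{straight}.

Next, $\int T_0(z)[f]e\,d\xi=-\frac1{2\pi}(\Pi+2ee^{\rm T})f$. The doublet flow $\mc Df/16\pi$ is a gradient with zero pressure, so its stress applied to $e$ is $\p_\rho\mc Df/8\pi$. This integrates to $-\frac1{2\pi}(I-\Pi-2ee^{\rm T})f$. The two contributions sum to $-f/2\pi$, which gives the second identity.

\subsection{Proof of Lemma \ref{lem:multi}: multipole densities}\label{app2}
Fix $s$. We first show that the range of the linear map
\begin{equation}\label{linmap}
g\mapsto\int_\R\mc M_d(\xi\tau+e)g\,d\xi
\end{equation}
contains every mean-zero trigonometric polynomial of degree at most $d$. Identify the normal plane with $\mathbb C$, with coordinate $\zeta=\rho{\rm e}^{i\theta}$. Up to additive constants, which disappear on differentiation, a straight line of Stokeslets $\mc S$ produces the following flows. Density $\tau$ gives $-4\tau\log\rho$, and a normal density $c\in\mathbb C$ gives the planar velocity $-c\log(\zeta\bar\zeta)+\bar c\,\zeta/\bar\zeta$.

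The derivatives of $\log\rho$ of orders $1,\dots,d$ supply all the axial modes. In the plane, the range contains the restriction to $\rho=1$ of
\[ -\mathsf D\log(\zeta\bar\zeta)+\overline{\mathsf D}(\zeta/\bar\zeta) \]
for every complex constant coefficient operator $\mathsf D$ of order at most $d+2$ with no zeroth order term. Here $\overline{\mathsf D}$ is the conjugate operator. We make three choices.
\begin{itemize}
\item The operator $\mathsf D=c\,\p_{\bar\zeta}$ gives the imaginary multiples of ${\rm e}^{i\theta}$. The source gives the real multiples.
\item For $2\le m\le d+2$, the operator $\mathsf D=c\,\p_{\bar\zeta}\p_\zeta^{m-1}$ gives all complex multiples of ${\rm e}^{im\theta}$.
\item For $1\le m\le d$, the operator $\mathsf D=c\,\p_\zeta^m$ gives any complex multiple of ${\rm e}^{-im\theta}$, plus a multiple of ${\rm e}^{i(m+2)\theta}$. The latter is already in the range.
\end{itemize}
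This proves the claim about the range.

The span of the columns of $\mc M_d$ is invariant under rotations, so the rank of \eqref{linmap} does not depend on $s$. Its pseudoinverse is therefore smooth in $s$. Composing the pseudoinverse with $P_d-P$ gives a map of the form $\phi\mapsto P[\Theta_d\phi]$ with $\Theta_d$ smooth. \qed

\end{document}
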